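\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\sS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\proE}{\textup{pro-}\E}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
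\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Homog}{Homog}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A classification of small homogeneous functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorny classified the small linear functors on a stable model category by pro-objects, and expressed the result as a Quillen equivalence when all objects are cofibrant. We remove this hypothesis by constructing the homotopy and the $n$-excisive model structures on the small functors out of every combinatorial simplicial model category. This proves a conjecture of Chorny and White. Next we classify the small $n$-homogeneous functors for all $n$, without assuming stability, as pro-objects in a symmetric power of the Spanier--Whitehead category. Finally we show that for $n\ge2$, apart from the trivial case, no model category can take the place of this symmetric power.
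\end{abstract}

\maketitle

\section{Introduction}

Goodwillie's calculus \cite{Go} approximates a homotopy functor $F$ by a tower of $n$-excisive functors $P_nF$, whose layers $D_nF$ are $n$-homogeneous. If $F$ is finitary, each layer is determined by one spectrum with an action of $\Sigma_n$. For functors from spectra to spaces,
\begin{equation}\label{goodwillie}
D_nF(X)\simeq\Omega^\infty(\partial_nF\wedge X^{\wedge n})_{h\Sigma_n}.
\end{equation}
Finer classifications of finitary polynomial functors are given in \cite{AC,BHK}. But many functors, beginning with $R^A=\hom(A,-)$ for infinite $A$, are merely \emph{small}: they commute with $\lambda$-filtered colimits for some $\lambda$.

Chorny \cite{Ch} treated small functors of degree one. Let $\sS$ denote pointed simplicial sets, and let $\E$ be a proper, stable, combinatorial simplicial model category. He proved that every small linear functor $\E\to\sS$ is weakly equivalent to a filtered colimit of representable functors \cite[Theorem 4.3]{Ch}. Assuming that all objects of $\E$ are cofibrant, he constructed a linear model structure on the category $\sS^\E$ of small functors and a Quillen equivalence with $(\proE)^\op$ \cite[Theorems 3.7 and 5.1]{Ch}. He raised two problems: to remove the cofibrancy hypothesis, which fails for Bousfield--Friedlander spectra, and to pass to degree $n$. We solve both.

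At the level of $\infty$-categories, the linear stable case also follows from Lurie's description of pro-objects \cite{DAG} and the comparison theorem of Barnea, Harpaz and Horel \cite{BHH}. The obstacle in the first problem is the existence of a Bousfield localization at a proper class of maps. It was constructed for $\E$ the category of simplicial sets in \cite{BCR}. The general criterion of Chorny and Rosick\'y \cite{CR} requires a cosolution-set condition. Chorny and White constructed the homotopy model structure when all objects are cofibrant, gave a substitute for it otherwise, and conjectured that it always exists \cite[\S3.2]{CW}.

\begin{theorem*}[\ref{localization}, \ref{quillen}]
Let $\E$ be a combinatorial simplicial model category. The projective and the fibrant-projective model structures on small functors from $\E$ to simplicial sets, pointed or unpointed, have left Bousfield localizations whose fibrant objects are the fibrant homotopy functors, or the fibrant $n$-excisive functors for any given $n\ge1$. If $\E$ is proper and stable, Chorny's adjunction between $\sS^\E$ with the linear model structure and $(\proE)^\op$ is a Quillen equivalence.
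\end{theorem*}

For the second problem, let $\C$ be a pointed presentable $\infty$-category, such as the one underlying a pointed $\E$. Write
\[
\{A,X\}=\colim_k\Sigma^{-k}\Sigma^\infty\Map(A,\Sigma^kX)
\]
for the spectrum of stable maps. Take a finite simplicial set $I$, an $n$-sheeted covering $\tilde I\to I$ and a diagram $A\colon\tilde I\to\C$. We call
\begin{equation}\label{elementary}
X\longmapsto\colim_{i\in I^\op}\ \bigwedge_{j\mapsto i}\{A_j,X\}
\end{equation}
an \emph{elementary} functor of degree $n$ and dimension $\dim I$. For $n=1$ and $\C$ stable, these are the representable functors.

\begin{theorem*}[\ref{classification}]
Every small $n$-homogeneous functor from $\C$ to pointed spaces is $\Omega^\infty$ of a filtered colimit of elementary functors of degree $n$. These functors form the $\infty$-category $\Pro(\K_n)^\op$, where $\K_n^\op$ consists of the retracts of elementary functors.
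\end{theorem*}

The proof starts from Goodwillie's description of homogeneous functors by their cross effects. The category $\K_n$ is a symmetric power of the Spanier--Whitehead category in the spirit of \cite{GK}; Biedermann and R\"ondigs \cite{BR} use a related wreath product category for small domains. One might hope to bound the dimension in \eqref{elementary}, or to replace $\K_n$ by a model category such as that of $\Sigma_n$-spectra. Both are impossible.

\begin{theorem*}[\ref{optimal}]
Let $n\ge2$, and suppose that $\C$ has a nontrivial small $n$-homogeneous functor. For each $m\ge1$, some elementary functor of dimension $m$ is not a filtered colimit of elementary functors of smaller dimension. Neither the small $n$-homogeneous nor the small reduced $n$-excisive functors form an $\infty$-category $\Pro(\D)^\op$ in which $\D$ has countable coproducts.
\end{theorem*}

Here is the plan. Section~\ref{prelim} collects the results we quote. Section~\ref{model} constructs the model structures and identifies their $\infty$-categories. Section~\ref{class} contains the classification. Section~\ref{equiv} proves the Quillen equivalence in degree one and rules it out in higher degrees. The Appendix shows that local fibrations of diagrams are detected on countable subcategories, which is the main ingredient of Section~\ref{model}.

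\section{Preliminaries on pro-categories and calculus}\label{prelim}

\subsection*{Small functors}
Let $\V$ be the category of simplicial sets, pointed or unpointed. Let $\E$ be a combinatorial $\V$-model category. We write $\V^\E$ for the category of small $\V$-functors, that is, of small weighted colimits of representable functors $R^A$. Each small functor is $\lambda$-accessible, meaning that it preserves $\lambda$-filtered colimits, for all large $\lambda$.

Let $\A\subseteq\E$ consist either of all objects or of the fibrant objects. There is a simplicial model structure on $\V^\E$ whose weak equivalences and fibrations are detected at the objects of $\A$ \cite[Theorem 3.1]{CD}, \cite[Theorem 3.6]{BC}. It is called \emph{projective} or \emph{fibrant-projective}, respectively. Its cofibrations are the retracts of relative cell complexes with cells $R^A\otimes(\partial\Delta^r\to\Delta^r)$, $A\in\A$. They are objectwise monomorphisms, so the structure is left proper. As in \cite{Ch}, factorizations need not be functorial.

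\subsection*{Pro-categories}
We write $\Spc$, $\Spc_*$ and $\Sp$ for the $\infty$-categories of spaces, pointed spaces and spectra, and $\map$ for mapping spectra. For a locally small $\infty$-category $\D$, let $\Pro(\D)^\op\subseteq\Fun(\D,\Spc)$ consist of the small filtered colimits of corepresentable functors. We use three facts.

\begin{enumerate}
\item[(P1)] Suppose that $\X$ has small filtered colimits and that each of its objects is a small filtered colimit of objects in a full subcategory $\K^\op$ of compact objects. Then $\X\simeq\Pro(\K)^\op$, and the compact objects of $\X$ are the retracts of objects of $\K^\op$. (Apply \cite[5.3.5.11]{HTT} to the small subcategories of $\K^\op$.)
\item[(P2)] If $\D$ is presentable, $\Pro(\D)^\op$ consists of the accessible left exact functors \cite[3.1.6]{DAG}.
\item[(P3)] A proper model category $\E$ gives a strict model structure on $\proE$, which is simplicial if $\E$ is \cite{Is}. Restricting $\Map(X,-)$ to constant pro-objects is an equivalence from its underlying $\infty$-category to $\Pro(\E_\infty)$, where $\E_\infty$ underlies $\E$. This is the main theorem of \cite{BHH}.
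\end{enumerate}

\subsection*{Calculus}
Let $\C$ be a pointed presentable $\infty$-category and $n\ge1$. Let $\Delta\colon\C\to\C^n$ be the diagonal, $\vee\colon\C^n\to\C$ its left adjoint, and $\C^{(n)}=(\C^n)_{h\Sigma_n}$. A functor on $\C^n$ or $\C^{(n)}$ is called \emph{reduced} if it is reduced in each variable. The following facts about reduced functors to $\Spc_*$ or $\Sp$ are due to Goodwillie \cite{Go}; see \cite[\S6.1]{HA} for this generality.

\begin{enumerate}
\item[(G1)] The $n$-excisive functors are closed under filtered colimits. Their inclusion has a left adjoint $P_n$, built from finite limits and sequential colimits, which preserves accessibility. For $\Sp$-valued functors, $P_n$ commutes with all colimits.
\item[(G2)] The cross effect $\cro_nF$ is a finite limit of values of $F$, and $\cro_nF\to F\circ\vee$ is terminal among maps from reduced functors. If $F$ is $n$-excisive, $\cro_nF$ is multilinear. If $L$ is multilinear, $L\Delta$ is $n$-homogeneous.
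\item[(G3)] $\Omega^\infty$ is an equivalence from $\Sp$-valued to $\Spc_*$-valued $n$-homogeneous functors, and $\cro_n$ is an equivalence from the latter to the multilinear functors $\C^{(n)}\to\Spc_*$ \cite[6.1.2.9, 6.1.4.7]{HA}.
\end{enumerate}

For functors of $\infty$-categories, small means accessible. We write $\Exc^n(\C)$ for the small reduced $n$-excisive functors $\C\to\Spc_*$, and $\Homog^n(\C)$ for the homogeneous ones among them.

\begin{lemma}\label{density}
Let $Z\colon\C^{(n)}\to\Spc_*$ be accessible and reduced. There is a small diagram $\bA\colon I\to\C^{(n)}$ such that $\Map(Z,Z')\simeq\lim_{i\in I}Z'(\bA_i)$, naturally in reduced $Z'$. In particular, every reduced accessible $\C\to\Spc_*$ is a small colimit $\colim_{I^\op}R^{A_i}$, where $R^A=\Map(A,-)$.
\end{lemma}

\begin{proof}
The space of unpointed maps $\ast\to Z'$ is $Z'(0,\dots,0)^{h\Sigma_n}\simeq\ast$. So pointed and unpointed maps into $Z'$ agree. For large $\lambda$, the unpointed functor underlying $Z$ is left Kan extended from the tuples of $\lambda$-compact objects. It is therefore a small colimit of corepresentable functors, and Yoneda's lemma gives the formula. For $n=1$, the right side is $\Map(\colim R^{A_i},Z')$, and $\colim R^{A_i}$ is reduced.
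\end{proof}

\section{Construction of the polynomial model structures}\label{model}

We first localize diagrams on small categories, and then show that the results fit together.

\subsection*{Marked categories}
A \emph{marked category} is a small $\V$-category $C$ with a set of marked cubes $\chi\colon\mathcal P(m)\to C$, $m\ge1$. Here $\mathcal P(m)$ is the poset of subsets of $\{1,\dots,m\}$. It is \emph{countable} if it has countably many objects and its hom-objects have countably many simplices. A subcategory, not necessarily full, is marked by all the marked cubes that lie in it.

Using the Bousfield--Kan formula, each cube defines a cofibration of finite cell complexes
\[
s_\chi\colon\hocolim_{T\ne\emptyset}R^{\chi(T)}\longrightarrow\hocolim_TR^{\chi(T)}.
\]
The \emph{local} model structure on $\V^C$ is the left Bousfield localization of the projective one at the maps $s_\chi$. It is combinatorial and simplicial \cite[A.3.7.3]{HTT}. Its fibrant objects are the Kan-valued functors that take marked cubes to homotopy cartesian cubes; for $m=1$ this means weak equivalences. If $u\colon C'\to C$ preserves marked cubes, then $u_!s_\chi=s_{u\chi}$. Hence $u^*$ is right Quillen for the local structures.

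We call a full replete subcategory \emph{tame} if it is accessible and accessibly embedded. Tame subcategories of accessible categories are stable under small intersections and under preimages by accessible functors \cite[2.37, 2.50]{AR}. The subcategory $\A$ is tame \cite[4.7]{AR}, and so are the weak equivalences in the arrow category of $\E$ \cite[A.2.6.6]{HTT}.

\begin{definition}
A \emph{marking} $\D$ of $\A$ consists of a tame subcategory $\D_m\subseteq\E^{\mathcal P(m)}$ of cubes with vertices in $\A$, for each $m\ge1$. A small functor is \emph{$\D$-local} if it is fibrant and takes the cubes of $\D$ to homotopy cartesian cubes. A \emph{$\D$-equivalence} is a map inducing weak equivalences on derived mapping spaces into all $\D$-local functors.
\end{definition}

\begin{example}\label{markings}
The \emph{homotopy} marking consists of the weak equivalences in $\A$. The \emph{$n$-excisive} marking contains in addition the $(n+1)$-cubes in $\A$ whose two-dimensional faces are homotopy pushouts. When $\A$ consists of the fibrant objects, the \emph{left exact} marking contains the weak equivalences and the homotopy pullback squares in $\A$.

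These classes are tame. Indeed, $\E$ has an accessible cofibrant replacement functor \cite[2.3]{Du}. So the comparison map from the double mapping cylinder of a cofibrantly replaced span is an accessible functor of the square, and we take the preimage of the weak equivalences. For pullbacks use the double mapping path object.
\end{example}

\subsection*{Construction of the localization}
Fix a marking $\D$. A \emph{marked diagram} is a $\V$-functor $D\colon C\to\E$ from a marked category, with values in $\A$, that takes marked cubes into $\D$. A map $p$ in $\V^\E$ is a \emph{$\D$-fibration} if $D^*p$ is a local fibration for every marked diagram $D$. Thus $N\to\ast$ is a $\D$-fibration exactly when $N$ is $\D$-local.

Call a regular cardinal $\lambda$ \emph{good} if:
\begin{enumerate}
\item[(a)] $R^A$ is $\lambda$-accessible for every $\lambda$-presentable $A\in\E$;
\item[(b)] every marked diagram on a countable category is a $\lambda$-filtered colimit of marked diagrams with $\lambda$-presentable values;
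\item[(c)] for every countable marked $C$, the local fibrations in $\V^C$ are closed under $\lambda$-filtered colimits.
\end{enumerate}
For good $\lambda$, let $\A_\lambda\subseteq\A$ be a small full subcategory representing the $\lambda$-presentable objects in $\A$. Mark it by all its cubes in $\D$, and let $\iota\colon\A_\lambda\to\E$ be the inclusion.

\begin{lemma}\label{good}
There are arbitrarily large good cardinals. If $\lambda$ is good, $p$ is a map of $\lambda$-accessible small functors, and $\iota^*p$ is a local fibration, then $p$ is a $\D$-fibration.
\end{lemma}

\begin{proof}
Condition (a) holds once the cotensors $(-)^{\Delta^r}$ are $\lambda$-accessible. Up to isomorphism there is only a set of countable marked categories, and each local structure is combinatorial. So (c) holds for all large $\lambda$. For each countable $C$, the marked diagrams form a tame subcategory of the locally presentable category $\E^C$. Apply the uniformization theorem \cite[2.19]{AR} to the set of all evaluation functors from these categories to $\E$. It gives arbitrarily large $\lambda$ for which all of them are $\lambda$-accessible and preserve $\lambda$-presentable objects. This implies (b).

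Now let $D\colon C\to\E$ be a marked diagram. By Proposition~\ref{detection}, in proving that $D^*p$ is a local fibration we may assume that $C$ is countable. Write $D=\colim D_\alpha$ as in (b). Then $D^*p=\colim D_\alpha^*p$. Each $D_\alpha$ factors through $\iota$ up to isomorphism, so $D_\alpha^*p$ is a local fibration. By (c), so is $D^*p$.
\end{proof}

\begin{theorem}\label{localization}
For every marking $\D$ of $\A$ there is a simplicial model structure on $\V^\E$ with the original cofibrations, the $\D$-equivalences as weak equivalences, and the $\D$-local functors as fibrant objects. In particular, the homotopy, $n$-excisive and left exact model structures exist.
\end{theorem}

\begin{proof}
The $\D$-local functors are the local objects for the maps $s_\chi$, $\chi\in\D$. By left properness, a cofibration $i$ is a $\D$-equivalence if and only if $\hom(i,N)$ is a trivial fibration for all $\D$-local $N$ \cite[A.3.7.1]{HTT}. Call such a cofibration \emph{$\D$-trivial}.

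\emph{Step 1: factorization.} Given $f\colon F\to G$, take any good $\lambda$ for which $F$ and $G$ are $\lambda$-accessible. Factor $\iota^*f$ as a local trivial cofibration $j\colon\iota^*F\to Z$ followed by a local fibration $q$. The pushout
\[
H=F\amalg_{\iota_!\iota^*F}\iota_!Z
\]
gives a factorization $F\xrightarrow{i}H\xrightarrow{p}G$. By (a), $H$ is $\lambda$-accessible. Since $\iota$ is fully faithful, $\iota^*i\cong j$ and $\iota^*p\cong q$. So $p$ is a $\D$-fibration by Lemma~\ref{good}.

The map $i$ is a cobase change of the cofibration $\iota_!j$. For $\D$-local $N$, the map $\hom(\iota_!j,N)=\hom(j,\iota^*N)$ is a trivial fibration. Hence $i$ is $\D$-trivial. By adjunction, $i$ also has the left lifting property against every $\D$-fibration.

\emph{Step 2: if $f$ is a $\D$-equivalence, then $\iota^*f$ is a local equivalence.} With the same $\lambda$, apply Step 1 to $G\to\ast$, obtaining $G\to\hat G$. Apply it again to $F\to\hat G$, obtaining $F\to\hat F\to\hat G$. Both $\hat F$ and $\hat G$ are $\D$-local, and $\hat F\to\hat G$ is a $\D$-equivalence. It is therefore a weak equivalence \cite[3.2.13]{Hi}. The maps $F\to\hat F$ and $G\to\hat G$ become local equivalences under $\iota^*$. The claim follows by two-out-of-three.

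\emph{Step 3: lifting.} Let $f$ be a $\D$-trivial cofibration, and write $f=pi$ as in Step 1. By Step 2, $\iota^*p$ is a local equivalence as well as a local fibration. So it is an objectwise trivial fibration. By (b) for the unit $\V$-category, every object of $\A$ is a $\lambda$-filtered colimit of objects of $\A_\lambda$. Thus $p$ is a trivial fibration, and $f$ is a retract of $i$. Consequently $f$ lifts against every $\D$-fibration.

\emph{Step 4: the axioms.} Define the new fibrations by the right lifting property against $\D$-trivial cofibrations. They include the $\D$-fibrations by Step 3, so Step 1 supplies one factorization. The original model structure supplies the other, since its trivial fibrations are new fibrations and $\D$-equivalences. Conversely, if a new fibration is a $\D$-equivalence, factor it as a cofibration followed by an original trivial fibration. The cofibration is $\D$-trivial, so the given map is a retract of the trivial fibration. The two-out-of-three and retract axioms are clear.

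The criterion at the beginning of the proof shows that the pushout product of a $\D$-trivial cofibration with a cofibration of simplicial sets is $\D$-trivial. So the structure is simplicial. Every $\D$-local functor is fibrant by Step 3, and every fibrant $G$ is a retract of the $\D$-local functor $\hat G$.
\end{proof}

The unpointed projective case with the homotopy marking is the conjecture of \cite{CW}. The pointed fibrant-projective case with the $1$-excisive marking has the same local objects as \cite[\S3]{Ch}, and is the \emph{linear} model structure. Unlike the Bousfield--Friedlander method used there, our proof neither uses nor establishes right properness of the localization.

\subsection*{The underlying $\infty$-categories}
From now on $\V=\sS$ and $\A$ consists of the fibrant objects. Let $\C=\E_\infty$ be the coherent nerve of the bifibrant objects of $\E$. It is pointed and presentable.

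\begin{proposition}\label{underlying}
Restriction to bifibrant objects identifies the $\infty$-category of the homotopy model structure with that of reduced accessible functors $\C\to\Spc_*$. It identifies the $n$-excisive structure with $\Exc^n(\C)$ and the left exact structure with $\Pro(\C)^\op$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ underlie the fibrant-projective structure, and let $\mathcal M^h$ be its reflective subcategory of homotopy functors. Evaluation at a fibrant object preserves homotopy pushouts and coproducts. So $\mathcal M^h$ is closed under colimits in $\mathcal M$, and the restriction $\Phi\colon\mathcal M^h\to\Fun(\C,\Spc_*)$ preserves colimits. Its values are reduced, since $\sS$-functors preserve zero objects.

The $R^A$ with $A$ fibrant generate $\mathcal M$ under colimits. The reflection of $R^A$ is $R^{\tilde A}$, where $\tilde A\to A$ is a trivial fibration with cofibrant source. Hence the $R^A$ with $A$ bifibrant generate $\mathcal M^h$. For these,
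\[
\Map(R^A,F)\simeq F(A)\simeq\Map(\Phi R^A,\Phi F).
\]
It follows that $\Phi$ is fully faithful. Its image is the closure of the functors $R^A$ under small colimits, which is identified by Lemma~\ref{density}.

Every cube in $\C$ is represented by a strict cube of bifibrant objects, and homotopy pushouts and pullbacks represent pushouts and pullbacks \cite[4.2.4.4, 4.2.4.1]{HTT}. Together with (P2), this gives the other two assertions.
\end{proof}

\section{Classification of small homogeneous functors}\label{class}

Let $\C$ be any pointed presentable $\infty$-category. By Proposition~\ref{underlying}, the results of this section apply to small simplicial functors on any pointed combinatorial simplicial model category.

For $\bA=(A_1,\dots,A_n)$ put
\[
R^{\bA}=R^{A_1}\wedge\dots\wedge R^{A_n},\qquad
H^{\bA}=\{A_1,-\}\wedge\dots\wedge\{A_n,-\}.
\]
Both are contravariant in $\bA\in\C^{(n)}$. A diagram $I\to\C^{(n)}$ amounts to an $n$-sheeted covering of $I$ with a diagram in $\C$. So the elementary functors \eqref{elementary} are the colimits $\colim_{I^\op}H^{\bA_i}$ with $I$ finite. Let $h^{\bA}(X_1,\dots,X_n)=\bigwedge_i\{A_i,X_i\}$, so that $H^{\bA}=h^{\bA}\Delta$.

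\begin{lemma}\label{corep}
The functor $H^{\bA}$ is small and $n$-homogeneous, and $H^{\bA}\simeq P_n\Sigma^\infty R^{\bA}$. For multilinear $L\colon\C^n\to\Sp$ and reduced $n$-excisive $G\colon\C\to\Sp$ there are equivalences
\[
\map(h^{\bA},L)\simeq L(\bA),\qquad \map(H^{\bA},G)\simeq\cro_nG(\bA),
\]
the second being natural in $\bA\in\C^{(n)}$.
\end{lemma}

\begin{proof}
By Yoneda's lemma, $r=\Sigma^\infty\bigwedge_iR^{A_i}(X_i)$ corepresents evaluation at $\bA$ on reduced functors. We have $\{A,-\}=P_1\Sigma^\infty R^A$, and smashing with a spectrum commutes with $P_1$. So $h^{\bA}$ is the multilinearization of $r$. This gives the first formula, and (G1), (G2) show that $H^{\bA}$ is small and homogeneous.

The adjunction $\vee\dashv\Delta$ and (G2) give $\map(L'\Delta,G)\simeq\map(L',\cro_nG)$ for every reduced $L'$, compatibly with permutations of the variables. Since $\cro_nG$ is multilinear, $L'=r$ and $L'=h^{\bA}$ both yield $\cro_nG(\bA)$. The remaining assertions follow.
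\end{proof}

\begin{definition}
Let $\K_n=\K_n(\C)$ be the opposite of the thick subcategory of $\Fun(\C,\Sp)$ generated by the functors $H^{\bA}$.
\end{definition}

By Lemma~\ref{corep}, the mapping spectra between the generators are
\[
\map(H^{\bA},H^{\mathbf B})\simeq\bigvee_{\sigma\in\Sigma_n}\bigwedge_{i=1}^n\{B_i,A_{\sigma(i)}\}.
\]
This is the sense in which $\K_n$ is a symmetric power.

\begin{theorem}\label{classification}
Let $n\ge1$.
\begin{enumerate}
\item Every $F\in\Homog^n(\C)$ is $\Omega^\infty$ of a small filtered colimit of elementary functors of degree $n$. Moreover,
\[
\Homog^n(\C)\simeq\Pro(\K_n)^\op,
\]
and $\K_n^\op$, the subcategory of compact objects, consists of the retracts of elementary functors.
\item Every $F\in\Exc^n(\C)$ is a small filtered colimit of functors $P_nC$, where $C=\colim_{I^\op}R^{A_i}$ with $I$ finite. The compact objects of $\Exc^n(\C)$ are the retracts of these.
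\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (G3), $F=\Omega^\infty\mathbf F$ with $\mathbf F$ homogeneous. The functor $\cro_nF\colon\C^{(n)}\to\Spc_*$ is accessible and reduced. Let $\bA\colon I\to\C^{(n)}$ be the diagram that Lemma~\ref{density} provides for it. For every $n$-homogeneous $\mathbf G\colon\C\to\Sp$, Lemma~\ref{corep} and (G3) give natural equivalences
\begin{align*}
\Map\Bigl(\colim_{I^\op}H^{\bA_i},\mathbf G\Bigr)
&\simeq\lim_I(\cro_n\Omega^\infty\mathbf G)(\bA_i)\\
&\simeq\Map(\cro_nF,\cro_n\Omega^\infty\mathbf G)\simeq\Map(\mathbf F,\mathbf G).
\end{align*}
The colimit is $n$-homogeneous by (G1), so it is equivalent to $\mathbf F$. The simplicial set $I$ is the filtered union of its finite simplicial subsets. Hence $\mathbf F$ is the filtered colimit of the corresponding elementary functors \cite[\S4.2.3]{HTT}.

Thus $\Omega^\infty$ identifies $\Homog^n(\C)$ with the small $\Sp$-valued $n$-homogeneous functors, whose colimits are computed objectwise. Each $H^{\bA}$ is compact there, since $\cro_n$ commutes with filtered colimits. So all objects of $\K_n^\op$ are compact, and they include the elementary functors. Now apply (P1).

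(2) By Lemma~\ref{density} and the same decomposition of $I$, the functor $F$ is a filtered colimit of finite colimits $C$ of representables. Applying $P_n$ gives the first claim. On $\Exc^n(\C)$, the functor $\Map(P_nC,-)=\Map(C,-)$ is a finite limit of evaluations, so $P_nC$ is compact. Apply (P1) again.
\end{proof}

From now on we identify homogeneous functors with their $\Sp$-valued lifts.

\begin{remark}\label{SW}
For $n=1$, the assignment $A\mapsto H^A$ takes cofibre sequences to fibre sequences. Every map $H^A\to H^B$ is induced, up to a shift, by a map $\Sigma^kB\to\Sigma^kA$. Hence the shifts of the $H^A$ form a stable subcategory, and $\K_1$ is the idempotent completion of the Spanier--Whitehead category of $\C$. If $\C$ is stable, then $\K_1=\C$ and we recover Chorny's classification.
\end{remark}

\begin{remark}
Let $\C=\Sp$. If the $A_i$ are finite, then $H^{\bA}(X)$ is the smash product of $X^{\wedge n}$ with the duals of the $A_i$, as in \eqref{goodwillie}. For $n\ge2$, however, \eqref{goodwillie} cannot be extended by allowing the derivative to be a pro-spectrum. Let $Q$ be the $p$-local Brown--Comenetz dual of the sphere, so that $Q\ne0$ and $Q\wedge Q=0$ \cite[\S7]{HP}. If $\Psi\colon\Sp^{B\Sigma_n}\to\Sp$ is exact, the $n$th cross effect of $X\mapsto\Psi(X^{\wedge n})$ vanishes at $(Q,\dots,Q)$. The same then holds for colimits of such functors. But for $H^{(Q,\dots,Q)}$ this cross effect has the nonzero ring spectrum $\map(Q,Q)^{\wedge n}$ as a summand.
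\end{remark}

\section{When the classification is a Quillen equivalence}\label{equiv}

\subsection*{Degree one}
Let $\E$ be a proper pointed combinatorial simplicial model category. The functor $P\colon(\proE)^\op\to\sS^\E$, $P\{X_i\}=\colim R^{X_i}$, has a left adjoint $O$. They form a Quillen pair for the strict and the fibrant-projective structures \cite[Propositions 2.1 and 2.2]{Ch}.

\begin{theorem}\label{quillen}
The pair $(O,P)$ is a Quillen equivalence between $\sS^\E$ with the left exact model structure and $(\proE)^\op$. If $\E$ is stable, the left exact model structure is the linear one.
\end{theorem}

\begin{proof}
Let $X$ be a cofibrant pro-object. Then $PX(A)=\hom(X,A)$, with $A$ regarded as a constant pro-object. The constant functor $\E\to\proE$ preserves fibrations, weak equivalences and pullbacks. So $PX$ is local for the left exact marking.

A fibration between local objects is a fibration in the localization \cite[3.3.16]{Hi}. Therefore $P$ preserves trivial fibrations, and fibrations between fibrant objects, for the left exact structure. This makes it right Quillen \cite[8.5.4]{Hi}.

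Compose its derived functor with the equivalence of Proposition~\ref{underlying}. The result sends $X$ to the restriction of $\Map(X,-)$ to $\C$, and is an equivalence by (P3). Hence $(O,P)$ is a Quillen equivalence. If $\E$ is stable, homotopy pullback and homotopy pushout squares coincide, and so do the two markings.
\end{proof}

\subsection*{Higher degrees}
If every object of $\C$ has a trivial iterated suspension, then all $H^{\bA}$ vanish, and $\Homog^n(\C)$ is trivial by Theorem~\ref{classification}. We treat all remaining cases.

\begin{theorem}\label{optimal}
Let $n\ge2$, and suppose that some $A\in\C$ has $\Sigma^kA\not\simeq0$ for all $k$.
\begin{enumerate}
\item For every $m\ge1$ there is an elementary functor $F_m$ of degree $n$ and dimension $m$ that is not a filtered colimit of elementary functors of dimension less than $m$.
\item Neither $\Homog^n(\C)$ nor $\Exc^n(\C)$ is equivalent to $\Pro(\D)^\op$ for an $\infty$-category $\D$ with countable coproducts.
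\end{enumerate}
\end{theorem}

We need an invariant and a way to estimate it. Ghost maps \cite{Chr} and Koszul objects are the usual tools for lower bounds of this kind; compare \cite{BIKO}.

A map of functors $\C\to\Sp$ is a \emph{ghost} if it is zero on the homotopy groups of every value. For reduced $F\colon\C\to\Sp$, the \emph{length} $\ell(F)$ is the least $d$, possibly $\infty$, such that every composite
\[
F\to G_0\to G_1\to\dots\to G_d
\]
is null whenever the $G_i$ are reduced and $n$-excisive and the last $d$ maps are ghosts.

\begin{lemma}\label{length}
We have $\ell(P_nF)=\ell(F)$, and retracts do not increase length. An elementary functor of dimension $d$ has length at most $d+1$. If $C$ is a finite colimit of representables, $\ell(\Sigma^\infty C)$ is finite.
\end{lemma}

\begin{proof}
The first two statements are immediate. Length is also invariant under shifts, and the length of a finite sum is the maximum of the lengths. In a cofibre sequence $F'\to F\to F''$ we have $\ell(F)\le\ell(F')+\ell(F'')$. Indeed, after $\ell(F')$ ghosts the composite factors through $F''$, and $\ell(F'')$ further ghosts kill it.

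Yoneda's lemma gives $\ell(\Sigma^\infty R^A)\le1$. Since $\Sigma^\infty R^{\bA}$ is a retract of $\Sigma^\infty\prod_iR^{A_i}=\Sigma^\infty R^{A_1\vee\dots\vee A_n}$, Lemma~\ref{corep} gives $\ell(H^{\bA})\le1$. Finally, the skeleta of a finite $d$-dimensional simplicial set filter any colimit over it in $d+1$ steps. Each quotient is a finite sum of shifts of values of the diagram.
\end{proof}

Let $\Gamma=\mathbb Z^m$, with basis $g_1,\dots,g_m$. Let $\Gamma_j$ be generated by $g_1,\dots,g_j$, and put $x_j=g_j-1$. For a spectrum or a functor $Y$ with $\Gamma$-action there are natural cofibre sequences
\begin{gather*}
Y_{h\Gamma_{j-1}}\xrightarrow{x_j}Y_{h\Gamma_{j-1}}\to Y_{h\Gamma_j}\xrightarrow{\partial_j}\Sigma Y_{h\Gamma_{j-1}},\\
Y^{h\Gamma_j}\to Y^{h\Gamma_{j-1}}\xrightarrow{x_j}Y^{h\Gamma_{j-1}}\xrightarrow{\delta_j}\Sigma Y^{h\Gamma_j}.
\end{gather*}
Write $\partial\colon Y_{h\Gamma}\to\Sigma^mY$ and $\delta\colon Y\to\Sigma^mY^{h\Gamma}$ for the composites of the connecting maps.

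Call a spectrum $Y$ with $\Gamma$-action \emph{regular} if each $x_j$ is injective on $\pi_*Y/(x_1,\dots,x_{j-1})$. In that case induction on $j$ shows:
\begin{equation}\label{koszul}
\pi_*\partial_j=0\ \text{ for all }j,\qquad \ker\pi_*\delta=(x_1,\dots,x_m)\pi_*Y.
\end{equation}

The ring spectrum $T=\{A,A\}=\map(H^A,H^A)$ is nonzero, because $\pi_0T=\colim_k[\Sigma^kA,\Sigma^kA]$. By the nilpotence theorem \cite[Theorem 3]{HS}, there is a Morava $K$-theory $K$, at some prime and of height between $0$ and $\infty$, such that $1\ne0$ in $K_0T$. Let $k=K_0$, a prime field, and let $k(\Gamma)$ be the fraction field of $k[\Gamma]$. Let $\Theta\subset\mathbb Z[\Gamma]$ be the multiplicative set of elements with nonzero image in $k[\Gamma]$. Form the localization $B=\mathbb S[\Gamma][\Theta^{-1}]$ of the spherical group ring \cite[\S7.2.3]{HA}. For every $\mathbb S[\Gamma]$-module $M$,
\[
K_*(B\wedge_{\mathbb S[\Gamma]}M)=\Theta^{-1}K_*M=k(\Gamma)\otimes_{k[\Gamma]}K_*M.
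\]

\begin{lemma}\label{regular}
Let $M,M'$ be $B$-modules and $Z$ a spectrum. Then $Y=K\wedge M\wedge M'\wedge Z$, with $\Gamma$ acting diagonally on $M\wedge M'$, is regular. If $y\in K_*M$, $y'\in K_*M'$ and $z\in K_*Z$ are homogeneous and nonzero, then $\delta(y\otimes y'\otimes z)\ne0$.
\end{lemma}

\begin{proof}
Both $K_*M$ and $K_*M'$ are modules over the graded field $K_*\otimes_kk(\Gamma)$. By the K\"unneth isomorphism, $\pi_*Y$ is free over $\Lambda=k(\Gamma)\otimes_kk(\Gamma)$, and $y\otimes y'\otimes z$ belongs to a basis. The operator $x_j$ is multiplication by $g_j\otimes g_j-1$.

The elements $(g_j,g_j)$ are part of a basis of $\Gamma\times\Gamma$. So the $x_j$ form a regular sequence in $k[\Gamma\times\Gamma]$, and the required injectivity persists in its localization $\Lambda$. The ring homomorphism $\Lambda\to k(\Gamma)$, $g\otimes g'\mapsto g(g')^{-1}$, kills every $x_j$. Hence $\Lambda/(x_1,\dots,x_m)\ne0$, and \eqref{koszul} finishes the proof.
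\end{proof}

Let $V=\bigvee_\Gamma A$, with $\Gamma$ permuting the summands. Put $\bA=(V,V,A,\dots,A)$, with $\Gamma$ acting diagonally on the first two entries, and define
\[
F_m=(H^{\bA})_{h\Gamma}.
\]
This is an elementary functor of dimension $m$, because a weak equivalence $(\Delta^1/\partial\Delta^1)^m\to B\Gamma$ is cofinal.

\begin{proposition}\label{long}
$\ell(F_m)>m$.
\end{proposition}

\begin{proof}
Put $N(X)=B\wedge_{\mathbb S[\Gamma]}\{V,X\}$, and consider the multilinear functor
\[
U(X_1,\dots,X_n)=K\wedge N(X_1)\wedge N(X_2)\wedge\{A,X_3\}\wedge\dots\wedge\{A,X_n\}.
\]
The units of $K$ and $B$ give a $\Gamma$-equivariant map $u\colon h^{\bA}\to U$. Let $\varphi$ be the composite
\[
(h^{\bA})_{h\Gamma}\xrightarrow{u_{h\Gamma}}U_{h\Gamma}\xrightarrow{\partial}\Sigma^mU.
\]
Every value of $U$ is regular by Lemma~\ref{regular}. By \eqref{koszul}, $\varphi\Delta$ is therefore a map out of $F_m$ followed by $m$ ghosts between $n$-homogeneous functors. We must show that $\varphi\Delta$ is not null.

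The inclusions and projections of wedge summands make the identity of $\C^n$ a retract of $\Delta\circ\vee$. So $\varphi$ is a retract of $\varphi\Delta\circ\vee$, and it suffices to show that $\varphi$ is not null.

By naturality, $\varphi=\Sigma^mu\circ\partial$. By Lemma~\ref{corep},
\[
Y:=\map(h^{\bA},U)\simeq K\wedge N(V)\wedge N(V)\wedge T^{\wedge(n-2)}.
\]
We let $\Gamma$ act on $Y$ through $h^{\bA}$ only. This is the action on the argument $V$ of each $N(V)$, that is, by postcomposition. Then $\map((h^{\bA})_{h\Gamma},\Sigma^mU)=\Sigma^mY^{h\Gamma}$, and the class of $\varphi$ is $\pm\delta(u)$.

Put $M=B\wedge_{\mathbb S[\Gamma]}N(V)$, now using the postcomposition action. There is an equivariant map
\[
Y\longrightarrow K\wedge M\wedge M\wedge T^{\wedge(n-2)}.
\]
It sends $u$ to $e\otimes e\otimes1$, where $e\in K_0M$ is the image of $\mathrm{id}_V$. By Lemma~\ref{regular} and the naturality of $\delta$, it remains to prove that $e\ne0$.

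The module $K_*M$ is obtained from $K_*\{V,V\}$ by inverting $\Theta$ for both the precomposition and the postcomposition action. If $e=0$, there are $f,f'\in\Theta$ such that the stable endomorphism $f'f=\sum c_gg$ of $V$ is zero in $K_0\{V,V\}$. Compose with the inclusion of the summand indexed by the neutral element and with the projection onto the summand indexed by $g$. We get $c_g\cdot1=0$ in $K_0T$ for every $g$. Hence all $c_g$ vanish in $k$, contradicting $f'f\in\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
(1) The functor $F_m$ is compact. If it were a filtered colimit of elementary functors of dimension less than $m$, it would be a retract of one of them. Lemma~\ref{length} would give $\ell(F_m)\le m$, contrary to Proposition~\ref{long}.

(2) Suppose that $\X\simeq\Pro(\D)^\op$ is pointed and that $\D$ has countable coproducts. We claim that
\begin{equation}\label{retracts}
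\text{any countably many compact objects of $\X$ are retracts of a single one.}
\end{equation}
Indeed, they are retracts of functors corepresented by objects $D_1,D_2,\dots$ of $\D$. The product of these functors is corepresented by $\coprod D_m$, so it is compact. In a pointed category, each factor of a product is a retract of it.

In $\Homog^n(\C)$, compact objects have finite length by Theorem~\ref{classification} and Lemma~\ref{length}. So the $F_m$ violate \eqref{retracts}.

In $\Exc^n(\C)$, use the invariant $\ell(\Sigma^\infty-)$. For any reduced $C$, the map $\Sigma^\infty C\to\Sigma^\infty P_nC$ is a $P_n$-equivalence, since $\Omega^\infty$ preserves $n$-excisive functors. So the invariant is finite on compact objects, by the same two results. Put $C_m=(R^{\bA})_{h\Gamma}$. Then $P_nC_m$ is compact, because it corepresents the finite limit of evaluations $G\mapsto\cro_nG(\bA)^{h\Gamma}$. By Lemma~\ref{corep}, $P_n\Sigma^\infty C_m\simeq F_m$. Thus $\ell(\Sigma^\infty P_nC_m)>m$, and \eqref{retracts} fails again.
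\end{proof}

\begin{corollary}
Let $\E$ be a proper stable combinatorial simplicial model category with nonzero homotopy category, and let $n\ge1$. The $n$-excisive model structure on $\sS^\E$ is Quillen equivalent to the opposite of the strict pro-category of some proper model category if and only if $n=1$.
\end{corollary}

\begin{proof}
For $n=1$ use Theorem~\ref{quillen}. For $n\ge2$ combine Proposition~\ref{underlying}, (P3) and Theorem~\ref{optimal}; the $\infty$-category underlying a model category has coproducts.
\end{proof}

\begin{remark}
Stability is needed in the case $n=1$. Let $\C=\Spc_*$. By Remark~\ref{SW}, a compact linear functor is a retract of some $\Sigma^jH^A$. For $k>j$ we have $[\Sigma^jH^A,\Sigma^kH^{S^0}]=\pi^s_{j-k}A=0$. So the functors $\Sigma^kH^{S^0}$ violate \eqref{retracts}.
\end{remark}

\appendix

\section{Countable detection of local fibrations}

Let $C$ be a marked category, with $\V$ pointed or unpointed. The next lemma is a form of the Bousfield--Smith cardinality argument in which the indexing category shrinks together with the diagrams. This makes the bound independent of $C$.

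\begin{lemma}\label{countable}
Let $w\colon X\to Y$ be a local equivalence in $\V^C$. Any countable set of objects of $C$ and simplices of $X$ and $Y$ lies in a countable subcategory $C'\subseteq C$ and countable subfunctors $X'\subseteq X|_{C'}$, $Y'\subseteq Y|_{C'}$, such that $w$ restricts to a local equivalence $X'\to Y'$ in $\V^{C'}$.
\end{lemma}

\begin{proof}
Consider the maps $R^c\otimes(\Lambda^r_i\to\Delta^r)$ and the pushout products of the $s_\chi$ with $\partial\Delta^r\to\Delta^r$. Let $Q_CX$ be the result of $\omega$ steps of the small object argument for $X\to\ast$ with respect to these maps, attaching all possible cells at each step. Their domains are finite cell complexes, so $X\to Q_CX$ is a local fibrant replacement. Hence $w$ is a local equivalence if and only if $Q_Cw$ is an objectwise weak equivalence.

An attaching map consists of an object or a marked cube, together with finitely many simplices satisfying finitely many equations. The cells are finite colimits of products of hom-objects with simplices. It follows that $Q_CX$ is natural in the pair $(C,X)$ and is countable when the pair is. It also follows that its values commute with directed colimits of pairs, taken over unions of subcategories.

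Consider the countable triples $t=(C',X',Y')$ with $w(X')\subseteq Y'$, and write $w_t$ for $Q_{C'}X'\to Q_{C'}Y'$. These triples form a poset with union $(C,X,Y)$ in which every countable subset has an upper bound.

A map of Kan complexes is a weak equivalence if and only if every lifting problem from $\partial\Delta^r\to\Delta^r$ has a solution whose upper triangle commutes and whose lower triangle commutes up to homotopy relative to $\partial\Delta^r$ \cite[Proposition 4.1]{DI}. Problems and solutions are both finite data.

Start with a triple $t_0$ containing the given set. Given $t_s$, there are countably many lifting problems for the components of $w_{t_s}$. Each has a solution for $Q_Cw$, and hence for $w_t$ with $t$ large enough. Choose $t_{s+1}\supseteq t_s$ in which all of them are solved. Let $t$ be the union of the $t_s$. Every problem for $w_t$ comes from some stage and is solved at the next. So $w_t$ is an objectwise weak equivalence, as required.
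\end{proof}

\begin{proposition}\label{detection}
A map $q$ in $\V^C$ is a local fibration if and only if its restriction to every countable subcategory of $C$ is a local fibration.
\end{proposition}

\begin{proof}
Restriction is right Quillen, which gives one implication. For the other we follow Smith's argument \cite[Lemma 1.8]{Be}. Let $\mathcal J$ be the class of maps $u_!j$, where $u\colon C'\to C$ is the inclusion of a countable subcategory and $j$ is a local trivial cofibration in $\V^{C'}$. These are local trivial cofibrations, and $q$ lifts against them by hypothesis.

We claim that every square from $i=R^c\otimes(\partial\Delta^r\to\Delta^r)$ to a local equivalence $w\colon X\to Y$ factors through a member of $\mathcal J$. The square consists of finitely many simplices of $X(c)$ and $Y(c)$. Choose $(C',X',Y')$ containing $c$ and these simplices, as in Lemma~\ref{countable}. In $\V^{C'}$, attach the given cell to $X'$, and factor the resulting map to $Y'$ as a cofibration followed by an objectwise trivial fibration $Y''\to Y'$. The composite $j\colon X'\to Y''$ is a cofibration, and a local equivalence by two-out-of-three. Adjunction gives the factorization $i\to u_!j\to w$.

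Now let $w\colon X\to Y$ be a local trivial cofibration. Construct $X=X_0\to X_1\to\cdots$ over $Y$ as follows. For each square from some $i$ to the local equivalence $X_s\to Y$, choose a factorization through a member of $\mathcal J$. Attach all these members to $X_s$ to obtain $X_{s+1}$. Then $X_{s+1}\to Y$ is again a local equivalence, and all the squares in question have lifts to $X_{s+1}$.

The map $\colim X_s\to Y$ thus lifts against every $i$, so it is an objectwise trivial fibration. Therefore $w$ is a retract of the relative $\mathcal J$-cell complex $X\to\colim X_s$, and $q$ lifts against $w$.
\end{proof}

\end{document}
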